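\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\dih}{\mathbf{D}}
\newcommand{\cyc}{\mathbf{C}}
\newcommand{\sym}{\mathbf{S}}
\newcommand{\alt}{\mathbf{Alt}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\weyl}[1]{\mathbf{W}(\mathsf{#1}_4)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
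\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Fuchs' problem for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs' problem asks for a description of the unit groups of rings. It was solved for dihedral groups by Chebolu and Lockridge and for symmetric groups by Davis and Occhipinti. We solve it, in each characteristic, for all Coxeter groups of finite rank, including the reducible and the infinite ones. Such a group is the unit group of a ring of positive characteristic if and only if it is a direct product of copies of $\cyc_2$, $\dih_6$, $\dih_8$, $\sym_4$, and the Weyl group of type $\ty{D}_4$. In characteristic $0$ a direct factor $\cyc_2$ is required, and the additional factors allowed are the finite dihedral groups, the free product $\dih_6 * \cyc_2$, and the free products of $2$, $3$, $4$, $6$, or $8$ groups of order two.
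\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}\label{sec:introduction}

A group is said to be {\bf realizable} if it is isomorphic to the unit group $R^\times$ of a ring $R$. The problem of describing the realizable groups goes back to Fuchs \cite[Problem 72]{fuchs}, who stated it for commutative rings. Complete answers are known for finite cyclic groups \cite{PS}, groups of odd order \cite{ditor}, finite simple groups \cite{do2}, and indecomposable abelian groups \cite{CL15}, and there are partial answers for $2$-groups \cite{CL19, SW}. Two families of Coxeter groups have also been settled. Davis and Occhipinti \cite{do1} showed that the symmetric group $\sym_n$ is realizable exactly when $n \leq 4$. Chebolu and Lockridge \cite{CL17} found, for each $c$, all finite dihedral groups that are realizable by a ring of characteristic $c$. Some products of dihedral groups are covered by \cite[Proposition 4.1]{CL17}, by the work of Swartz and Werner on groups of exponent $4$ \cite{SW}, and by the work of Lockridge and Terkel on holomorphs \cite{LT}.

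In this paper we extend the theorem of Chebolu and Lockridge from dihedral groups to all Coxeter groups. Throughout, Coxeter groups have finite rank, direct products have finitely many factors (possibly none), and rings are nonzero and have an identity unless we say otherwise. The answer involves two lists of groups:
\[\begin{aligned}
\mathcal{F} &= \{\cyc_2,\ \dih_6,\ \dih_8,\ \sym_4,\ \weyl{D}\},\\
\mathcal{L} &= \mathcal{F} \cup \{\dih_{2n} \mid n \geq 3\} \cup \{\dih_6 * \cyc_2\} \cup \{\cyc_2^{*n} \mid n = 2, 3, 4, 6, 8\}.
\end{aligned}\]
We write $\PP_0 = \cyc_2$, $\PP_1 = \dih_8$, and $\PP_2 = \weyl{D}$ for the members of $\mathcal{F}$ with nontrivial center.

\begin{thm}\label{main}
A Coxeter group is the unit group of a ring of characteristic $c$ if and only if $c$ appears in the table below and the group is isomorphic to one of the form listed next to $c$. Here $G$ is any direct product of members of $\mathcal{L}$, $H$ is any direct product of members of $\mathcal{F}$, $k \in \{0,1,2\}$, and $a, b \geq 0$. The last column exhibits a ring with the given characteristic and unit group.

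\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{| l | l | l |}
\hline
$c = 0$ & $\cyc_2 \times G$ & $\Z \oplus L_G$ \\ \hline
$c = 2$ & $H$ & $R_H$ \\ \hline
$c = 3$ & $\cyc_2^{a+1} \times \dih_6^b$ & $\F_3^a \times (\F_3 \oplus B^b)$ \\ \hline
$c = 4$ & $\PP_k \times H$ & $\End(\cyc_4 \times \cyc_2^k) \times R_H$ \\ \hline
$c = 6$ & $\cyc_2 \times H$ & $\F_3 \times R_H$ \\ \hline
$c = 8$ & $\cyc_2 \times \PP_k \times H$ & $\End(\cyc_8 \times \cyc_2^k) \times R_H$ \\ \hline
$c = 12$ & $\cyc_2 \times \PP_k \times H$ & $\F_3 \times \End(\cyc_4 \times \cyc_2^k) \times R_H$ \\ \hline
$c = 24$ & $\cyc_2^2 \times \PP_k \times H$ & $\F_3 \times \End(\cyc_8 \times \cyc_2^k) \times R_H$ \\ \hline
\end{tabular}
\end{center}
\end{thm}

\noindent Our notation is as follows. The groups $\cyc_n$ and $\dih_{2n}$ are cyclic of order $n$ and dihedral of order $2n$, and $\cyc_2^{*n}$ is the free product of $n$ copies of $\cyc_2$; thus $\cyc_2^{*2}$ is the infinite dihedral group. Coxeter types are printed in sans serif, and $\mathbf{W}(\ty{X})$ is the Coxeter group of type $\ty{X}$; the group $\weyl{D}$ has order $192$. We write $\Z_n = \Z/n\Z$, $\F_q$ for the field with $q$ elements, and $\M_n(K)$ for the $n \times n$ matrices over $K$. The operation $\oplus$ of adjoining an identity and the algebra $B$ are described in \S\ref{sec:prelim}. The rings $R_H$ and $L_G$ are constructed in \S\ref{sec:positive} and \S\ref{sec:char0}, respectively.

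\begin{proof}
The examples are verified in Propositions \ref{examples-pos} ($c > 0$) and \ref{examples-0} ($c = 0$). Proposition \ref{chars} shows that no other characteristic can occur. That no other Coxeter group occurs is the content of Propositions \ref{char248} ($c = 2, 4, 8$), \ref{char3} ($c = 3$), \ref{char6} ($c = 6, 12, 24$), and \ref{char0} ($c = 0$).
\end{proof}

Selecting the dihedral groups from the table recovers \cite[Theorem 1.1]{CL17}, and selecting the symmetric groups recovers the result of \cite{do1} quoted above; neither is assumed in the proof. An irreducible Coxeter group is realizable if and only if its type is $\ty{A}_1$, $\ty{A}_2$, $\ty{A}_3$, $\ty{B}_2$, $\ty{B}_3$, $\ty{D}_4$, or $\ty{I}_2(2m)$ with $m \geq 3$ odd. Infinite groups enter only in characteristic $0$, where, for instance,
\[ \cyc_2 \times \cyc_2^{*n} \text{ is realizable} \iff n \in \{1, 2, 3, 4, 6, 8\} \qquad (n \geq 1). \]
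These values of $n$ come from modular curves. We show that the ring structure forces each infinite irreducible component, other than $\cyc_2^{*2}$, to be a congruence subgroup of $\PGL_2(\Z)$ generated by reflections. We then apply Sebbar's classification of torsion-free congruence groups of genus zero \cite{sebbar1, sebbar2}.

\section{Preliminaries}\label{sec:prelim}

Each Coxeter group $W$ comes with a finite set $S$ of Coxeter generators, whose conjugates are called reflections, and $W$ is the direct product of its irreducible components. We refer to \cite{hum} and \cite{davis} for the general theory and for the classification of finite Coxeter groups. The letter $E$ always denotes a finite elementary abelian $2$-group, possibly trivial. Note that $W \times E$ is again a Coxeter group. We need the following known facts.

\begin{prop}\label{cox}
Let $W$ be a Coxeter group.
\begin{enumerate}
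\item The center $Z(W)$ is a finite elementary abelian $2$-group.\label{cox-center}
\item If $W$ is infinite and irreducible, then it has no nontrivial finite normal subgroup.\label{cox-normal}
\item The group $W$ has a torsion-free normal subgroup of finite index, and its abelian subgroups are finitely generated.\label{cox-linear}
\item A subgroup of $W$ generated by reflections has a Coxeter presentation, possibly on infinitely many generators.\label{cox-refl}
\item If $W$ is finite, then each of its elements is conjugate to its inverse.\label{cox-real}
\end{enumerate}
\end{prop}
\begin{proof}
The center of an irreducible Coxeter group has order at most $2$, which gives (\ref{cox-center}). Every finite subgroup lies in a finite parabolic subgroup, and intersections of parabolic subgroups are parabolic. A finite normal subgroup therefore lies in a finite normal parabolic subgroup $\langle S' \rangle$ with $S' \subseteq S$. Normality forces $S'$ to commute with $S \setminus S'$, and (\ref{cox-normal}) follows. The geometric representation is faithful and is defined over the integers of a number field, so $W$ embeds in some $\GL_n(\Z)$. Hence (\ref{cox-linear}) follows from the theorems of Minkowski and Mal'cev on subgroups of $\GL_n(\Z)$; see \cite{segal}. Statement (\ref{cox-refl}) is due to Deodhar \cite{deodhar} and Dyer \cite{dyer}, and (\ref{cox-real}) is \cite[Corollary 3.2.14]{GP}.
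\end{proof}

A direct factor of a realizable group need not be realizable. The next proposition nevertheless lets us study one component at a time. It is a variant of the observation in \cite{CL19} that maximal abelian subgroups of realizable groups are realizable; the passage to a ring generated by its units is as in \cite{do1, CL17}.

\begin{prop}\label{reduce}
If $W_1 \times W_2$ is realizable in characteristic $c$, then $W_1 \times Z(W_2)$ is the unit group of a ring of characteristic $c$ that is generated by its units.
\end{prop}
\begin{proof}
Let $R^\times = W_1 \times W_2$. The elements of $R$ commuting with $W_2$ form a subring. Its unit group is the centralizer of $W_2$ in $R^\times$, namely $W_1 \times Z(W_2)$. The subring generated by these units has the same unit group and the same characteristic.
\end{proof}

\begin{prop}\label{chars}
If a Coxeter group $W$ is realizable in characteristic $c > 0$, then $\Z_c^\times$ embeds in $Z(W)$ and $c$ divides $24$.
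\end{prop}
\begin{proof}
The prime subring $\Z_c$ is central. By Proposition \ref{cox} (\ref{cox-center}), every unit of $\Z_c$ has square $1$, and this happens only for $c \mid 24$.
\end{proof}

Our main tool for infinite groups is the family of units $1 + (1+s)x(1-s)$, where $s^2 = 1$. In the theory of group rings, units of this kind are known as bicyclic units (see \cite{sehgal}). They measure the failure of $s$ to be central, because
\begin{equation}\label{commutator}
(1+s)x(1-s) - (1-s)x(1+s) = 2(sx - xs).
\end{equation}

\begin{prop}\label{bicyclic}
Let $R$ be a ring whose unit group is a Coxeter group $W$, and let $s \in S$. The additive groups $(1+s)R(1-s)$ and $(1-s)R(1+s)$ are finitely generated and have torsion-free rank at most $1$.
\end{prop}
\begin{proof}
Let $M$ be either group. For $x, y \in M$ we have $xy = 0$ and $sxs = -x$. Hence $1 + M$ is a subgroup of $W$ isomorphic to $M$, and $s$ inverts each of its elements. It is finitely generated by Proposition \ref{cox} (\ref{cox-linear}).

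Suppose $1 + M$ contains a subgroup $U \cong \Z^2$, and let $U^2$ be its subgroup of squares. The reflections $usu^{-1} = u^2s$, for $u \in U$, generate $D = U^2 \rtimes \langle s \rangle$. By Proposition \ref{cox} (\ref{cox-refl}), $D$ has a Coxeter presentation. The product of two distinct involutions of $D$ has infinite order, so $D$ is a free product of groups of order $2$. Since $D$ is solvable, there are at most two free factors. But then $D$ cannot contain $\Z^2$.
\end{proof}

\begin{prop}\label{torsion}
Let $R$ be a ring whose unit group is a Coxeter group $W$, and let $T$ be the ideal of elements of finite additive order. Then $W \cap (1 + T)$ is finite. In particular, if $R$ has positive characteristic, then $W$ is finite.
\end{prop}
\begin{proof}
Let $K$ be the intersection of $W \cap (1+T)$ with a torsion-free normal subgroup of finite index in $W$. It is enough to show that $K$ is central, for $Z(W)$ is finite. Take $w \in K$ and $s \in S$, and put $x = swsw^{-1}$. Then $x \in K$ and $sx = x^{-1}s$.

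By Proposition \ref{bicyclic}, the group $(1+s)T(1-s)$ is finite. For each $j \geq 1$ it contains
\[ (1+s)(x^j - 1)(1-s) = (x^j - x^{-j})(1-s). \]
So there are integers $j > l \geq 1$ for which $y = x^j - x^{-j} - x^l + x^{-l}$ satisfies $y = ys$. Consequently,
\[ yx = ysx = yx^{-1}s = x^{-1}ys = x^{-1}y. \]
The equation $x^{j+1}y(x - x^{-1}) = 0$ is a monic polynomial relation for $x$, so the subring $\Z[x]$ of $R$ is finitely generated as an additive group. Its torsion subgroup is therefore finite, and it contains $x^m - 1$ for all $m \geq 1$. Thus $x$ has finite order. As $K$ is torsion-free, $x = 1$, and $w$ commutes with $s$.
\end{proof}

We close this section by recalling how an identity is adjoined to a ring. Let $L$ be a ring, not necessarily with identity. Its adjoint group $L^\circ$ consists of the elements that are invertible for the operation $x \circ y = x + y + xy$. Taking adjoint groups commutes with direct products, and $L^\circ \cong L^\times$ if $L$ has an identity. If $L$ is an algebra over a commutative ring $K$, then $K \oplus L$ is a ring under
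\[ (\lambda, x)(\mu, y) = (\lambda\mu,\ \lambda y + \mu x + xy). \]
It has the same characteristic as $K$, and
\begin{equation}\label{adjoin}
(K \oplus L)^\times \cong K^\times \times L^\circ.
\end{equation}
Indeed, the projection to $K^\times$ has kernel $L^\circ$ and is split by the central subgroup $K^\times$. As an example, let $B$ be the $\F_3$-algebra of matrices in $\M_2(\F_3)$ whose first column is zero. Then $B^\circ$ is isomorphic to the group of matrices $\sm{1}{*}{0}{\pm 1}$, which is $\dih_6$.

\section{Finite Coxeter groups}\label{sec:finite}

Here we determine which finite groups can be irreducible components of a realizable Coxeter group, in any characteristic. We first describe the quotient by the Jacobson radical.

\begin{prop}\label{radical}
Let $R$ be a ring generated by its units, let $J$ be its Jacobson radical, and suppose $W = R^\times$ is a finite Coxeter group.
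\begin{enumerate}
\item The group $1 + J$ is a nilpotent normal subgroup of $W$, and $W/(1+J) \cong \dih_6^a \times \cyc_2^b$ for some $a, b \geq 0$. In particular, $W$ is solvable.\label{rad-all}
\item If $R$ has characteristic $2$, $4$, or $8$, then $b = 0$ and $1 + J$ is the largest normal $2$-subgroup of $W$.\label{rad-2}
\item If $R$ has characteristic $3$, then $a = 0$ and $1 + J$ is a $3$-group.\label{rad-3}
\end{enumerate}
\end{prop}
\begin{proof}
The map $W \longrightarrow (R/J)^\times$ is surjective with kernel $1 + J$ (see \cite[Proposition 2.6]{CL17}). So $J$ is finite, hence nilpotent, and $1 + J$ is a nilpotent group.

Since $R$ is additively spanned by $W$, the torsion ideal of $R/J$ is finite. It has zero radical, being an ideal of $R/J$. By Wedderburn's theorems it is a product of matrix rings over finite fields, and its identity is a central idempotent of $R/J$. Therefore
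\[ R/J \cong \Lambda \times \prod_j \M_{n_j}(\F_{q_j}), \]
where $\Lambda$ is torsion-free or zero. The finite group $\Lambda^\times$ is a quotient of $W$ and spans $\Lambda$. If $s \in \Lambda^\times$ has square $1$, then $(1 \pm s)\Lambda(1 \mp s)$ is a torsion-free group that embeds in $\Lambda^\times$, so it vanishes. By (\ref{commutator}), $s$ is central. Hence $\Lambda^\times$ is an elementary abelian $2$-group.

Now let $\M_n(\F_q)$ be one of the other factors. The group $\GL_n(\F_q)$ is a quotient of $W$, so each of its elements is conjugate to its inverse by Proposition \ref{cox} (\ref{cox-real}). Apply this to multiplication by a generator $\lambda$ of $\F_{q^n}^\times$, whose eigenvalues are the $\lambda^{q^l}$ with $0 \leq l < n$. We find that $q^n - 1$ divides some $q^l + 1$, so $q^{n-1}(q-1) \leq 2$. The factor is thus $\F_2$, $\F_3$, or $\M_2(\F_2)$, and (\ref{rad-all}) follows.

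If the characteristic is a power of a prime $p$, then $J$ is a $p$-group, $\Lambda = 0$, and only factors of characteristic $p$ occur. This gives (\ref{rad-3}), and also (\ref{rad-2}), since $\dih_6^a$ has no nontrivial normal $2$-subgroup.
\end{proof}

The groups $\weyl{B}$ and $\weyl{F}$ pass this test, and excluding them takes more work. View $\weyl{B}$ as the group $\Sigma \rtimes \sym_4$ of signed permutation matrices, where $\Sigma = \{\pm 1\}^4$ is the diagonal subgroup. Then $\weyl{D} = \Sigma_0 \rtimes \sym_4$, where $\Sigma_0$ consists of the elements of $\Sigma$ with determinant $1$. The group $\weyl{F} \leq \GL_4(\R)$ contains $\weyl{B}$ with index $3$ and contains $\weyl{D}$ as a normal subgroup. Let $V$ be the normal four-group in $\sym_4$, and put
\[ Q = \Sigma_0 \rtimes V, \qquad \widetilde{Q} = \Sigma \rtimes V, \qquad g = (1\,2\,3), \qquad t = \mathrm{diag}(1,1,1,-1). \]
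Let $z$ denote the negative of the identity matrix. The group $Q$ has order $32$. It is the largest normal $2$-subgroup of $\weyl{D}$, so it is normal in all three Weyl groups. Moreover, $Q/\langle z \rangle$ is elementary abelian.

\begin{prop}\label{Qfacts}
Let $W$ be $\weyl{B}$ or $\weyl{F}$.
\begin{enumerate}
\item The group $Q$ has no abelian subgroup of order $16$.\label{Q-abelian}
\item The group $[\Sigma_0, g]$ has order $4$, and $Q$ lies in the second derived subgroup of $W$.\label{Q-derived}
\item Every nilpotent normal subgroup of $W$ lies in $\widetilde{Q}$.\label{Q-fitting}
\item The centralizers of $g$ in $Q$ and $\widetilde{Q}$ are $\langle z \rangle$ and $\langle z, t \rangle$, both of index $16$. The centralizer of $t$ in $Q$ is $\Sigma_0$.\label{Q-centralizer}
\end{enumerate}
\end{prop}
\begin{proof}
The coordinate axes afford four distinct characters of $\Sigma_0$ and are permuted transitively by $V$. Hence $Q$ is absolutely irreducible of degree $4$, which gives (\ref{Q-abelian}).

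The group $[\Sigma_0, g]$ consists of the elements of $\Sigma_0$ with last entry $1$. Together with $[V, g] = V$ it generates $Q$, so $Q = [Q, g]$. Thus $Q$ and $g$ both lie in the derived subgroup of $W$, and (\ref{Q-derived}) follows.

A normal subgroup of odd order centralizes $Q$, so it consists of real scalars and is trivial. A nilpotent normal subgroup of $W$ is therefore a $2$-group. It lies in every Sylow $2$-subgroup, hence in $\weyl{B}$, and its image in $\sym_4$ lies in $V$. This proves (\ref{Q-fitting}).

Finally, no nontrivial element of $V$ commutes with $g$ or fixes the fourth axis. The centralizers in (\ref{Q-centralizer}) thus consist of diagonal matrices and can be read off.
\end{proof}

\begin{prop}\label{B4F4}
Neither $\weyl{B} \times E$ nor $\weyl{F} \times E$ is realizable.
\end{prop}
\begin{proof}
Suppose one of these groups is $R^\times$. We may assume that $R$ is generated by its units. Let $J$ be its Jacobson radical. By Proposition \ref{radical}, $1 + J$ is nilpotent and $R^\times/(1+J)$ is metabelian, so Proposition \ref{Qfacts} gives
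\[ Q \leq 1 + J \leq \widetilde{Q} \times E. \]
By Proposition \ref{Qfacts} (\ref{Q-centralizer}), the centralizer of $g$ in $1 + J$ has index $16$. It lies in $\langle z, t \rangle \times E$, so it commutes with the transposition $s = (1\,2)$. In other words, every element of $J$ that commutes with $g$ also commutes with $s$.

Since $J$ is a finite $2$-group, we may regard it as an ideal of $R \otimes \Z[1/3]$. In this ring, put $f = (1 + g + g^2)/3$ and $e = 1 - f$. These orthogonal idempotents commute with $g$, $s$, and $t$, and
\[ J = eJe \oplus eJf \oplus fJe \oplus fJf. \]

We claim that $eJe = 0$. First suppose $x \in eJe$ commutes with $g$. Then $x$ and $gx$ both commute with $s$, so $gx = sgxs = g^{-1}x$. Hence $gx = x$ and $x = fx = 0$. Now let $x \in eJe$ be arbitrary. The sum of its three conjugates under $\langle g \rangle$ commutes with $g$, so
\[ x + gxg^{-1} + g^{-1}xg = 0. \]
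Replacing $x$ by $sx$ and multiplying on the left by $s$ gives
\[ x + g^{-1}xg^{-1} + gxg = 0. \]
Add the two equations and use $(g + g^{-1})e = -e$. We obtain
\[ 0 = 2x + (g + g^{-1})x(g + g^{-1}) = 3x, \]
which proves the claim.

The summands $eJf$ and $fJe$ have square zero, so $X = 1 + eJf$ and $Y = 1 + fJe$ are abelian subgroups of $1 + J$. They intersect trivially and are normalized by $g$ and $t$. Conjugation by $g$ is trivial on $fJf$. It acts on $eJf$ as left multiplication by $g$ and on $fJe$ as right multiplication by $g^{-1}$, in both cases without nonzero fixed points. It follows that $|X||Y| = 16$ and $|X| \equiv |Y| \equiv 1 \pmod 3$. It also follows that
\[ X = [X, g] \leq [\widetilde{Q} \times E, g] \leq Q, \]
and likewise $Y \leq Q$. By Proposition \ref{Qfacts} (\ref{Q-abelian}), $|X| = |Y| = 4$.

Thus $X$ and $Y$ are four-groups on which $g$ acts with order $3$. The involution $t$ commutes with $g$, so it acts trivially on both. Hence $X$ and $Y$ lie in $\Sigma_0$, and therefore in $[\Sigma_0, g]$. This group has order $4$, so $X = Y$, a contradiction.
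\end{proof}

\begin{prop}\label{finitecomp}
A finite irreducible component of a realizable Coxeter group is isomorphic to $\cyc_2$, $\sym_4$, $\cyc_2 \times \sym_4$, $\weyl{D}$, or a dihedral group. It is therefore a direct product of groups from the following list of directly indecomposable groups:
\begin{equation}\label{indecomposables}
\cyc_2, \qquad \sym_4, \qquad \weyl{D}, \qquad \dih_{2n} \quad (n \geq 3,\ n \not\equiv 2 \bmod 4).
\end{equation}
\end{prop}
\begin{proof}
Let $W_1$ be such a component. By Propositions \ref{cox} (\ref{cox-center}) and \ref{reduce}, some $W_1 \times E$ is the unit group of a ring generated by its units. So $W_1$ is solvable by Proposition \ref{radical}, and its diagram contains neither $\ty{A}_4$ nor $\ty{H}_3$. This leaves the types $\ty{A}_1$, $\ty{A}_3$, $\ty{B}_3$, $\ty{B}_4$, $\ty{D}_4$, $\ty{F}_4$, and $\ty{I}_2(n)$, and Proposition \ref{B4F4} removes $\ty{B}_4$ and $\ty{F}_4$. We have $\mathbf{W}(\ty{B}_3) \cong \cyc_2 \times \sym_4$ and $\dih_{4m} \cong \cyc_2 \times \dih_{2m}$ for odd $m$. The dihedral groups in (\ref{indecomposables}) are well known to be indecomposable, and each of $\sym_4$ and $\weyl{D}$ has a unique minimal normal subgroup.
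\end{proof}

The last proposition of this section will produce the factor $\cyc_2$ required in characteristics $0$ and $8$. The idea of using two anticommuting units is taken from \cite[\S 4]{CL17}.

\begin{prop}\label{anticommute}
Suppose $R^\times$ is a direct product of groups, each of which is $\weyl{D}$ or $\dih_{2n}$ with $4 \mid n$. There are units $i$ and $s$, whose coordinates in the factors $\weyl{D}$ lie in $Q$, such that $u = 1 + i + s$ is a unit with the following property: if $u^m$ is central in $R^\times$ for some $m \geq 1$, then $2m = 0$ in $R$.
\end{prop}
\begin{proof}
Each factor has a center of order $2$ and contains a copy of $\dih_8$ with the same center. In $\weyl{D}$ we take the subgroup of $Q$ generated by $\mathrm{diag}(1,1,-1,-1)$ and $(1\,3)(2\,4)$. In each factor where the central unit $-1$ has a nontrivial coordinate, let the coordinates of $i$ and $s$ be a rotation of order $4$ and a reflection of this $\dih_8$. Let all their other coordinates be trivial. Then $i^2 = -1$, $s^2 = 1$, and $si = -is$, so $(i + s)^2 = 0$. Hence $u$ is a unit, $u^m = 1 + m(i + s)$, and $u^m s - s u^m = 2m\,is$. Since $is$ is a unit, the result follows.
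\end{proof}

\section{Rings of positive characteristic}\label{sec:positive}

We start with the examples. For $k = 0, 1, 2$, consider the algebra of block upper triangular matrices over $\F_2$ with diagonal blocks of sizes $1, k, 1$. Its units are the matrices
\begin{equation}\label{parabolic}
\begin{pmatrix} 1 & \alpha & \zeta \\ 0 & \gamma & \beta \\ 0 & 0 & 1 \end{pmatrix}, \qquad \gamma \in \GL_k(\F_2),
\end{equation}
and we claim that they form a group isomorphic to $\PP_k$. This is familiar for $k = 0$ and $k = 1$. For $k = 2$ they form a subgroup of order $192$ in $\GL_4(\F_2)$ with a central involution. Now $\GL_4(\F_2)$ is isomorphic to the alternating group $\alt_8$, where the centralizers of the two classes of involutions have orders $96$ and $192$. Our group is therefore isomorphic to the centralizer of $(1\,2)(3\,4)(5\,6)(7\,8)$ in $\alt_8$. The centralizer of this element in $\sym_8$ is $\Sigma \rtimes \sym_4$, and its even elements form $\Sigma_0 \rtimes \sym_4 = \weyl{D}$, as claimed.

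The ring $\M_2(\F_2)$ has unit group $\dih_6$. The block upper triangular matrices over $\F_2$ with blocks of sizes $2, 1$ have unit group $\F_2^2 \rtimes \GL_2(\F_2) \cong \sym_4$ (the realizability of $\sym_4$ was shown in \cite{do1}). If $H$ is a direct product of members of $\mathcal{F}$, let $R_H$ be the product of the corresponding rings, with $R_H = \F_2$ if $H$ is trivial.

\begin{prop}\label{examples-pos}
The rings of positive characteristic in Theorem \ref{main} have the stated characteristics and unit groups.
\end{prop}
\begin{proof}
The characteristics are clear, and $R_H^\times \cong H$ by construction. The row $c = 3$ follows from (\ref{adjoin}). It remains to find the units of $\End(\Z_{2^m} \times \F_2^k)$ for $m = 2, 3$. An endomorphism has the form
\[ (x, v) \longmapsto (\lambda x + 2^{m-1}\alpha v,\ x\beta + \gamma v), \]
where $\lambda \in \Z_{2^m}$, $\gamma \in \M_k(\F_2)$, and $\alpha$ and $\beta$ are a row and a column vector over $\F_2$. Composition is given by
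\[ (\lambda, \alpha, \beta, \gamma)(\lambda', \alpha', \beta', \gamma') = (\lambda\lambda' + 2^{m-1}\alpha\beta',\ \lambda\alpha' + \alpha\gamma',\ \lambda'\beta + \gamma\beta',\ \gamma\gamma'). \]
The homomorphism $(\lambda, \alpha, \beta, \gamma) \mapsto (\lambda \bmod 2, \gamma)$ has nilpotent kernel, so the units are the elements with $\lambda$ odd and $\gamma$ invertible. Those with $\lambda = 1 + 2^{m-1}\zeta$ multiply exactly as the matrices (\ref{parabolic}) do, and so form a copy of $\PP_k$. For $m = 2$ these are all the units. For $m = 3$ they form a subgroup of index $2$ that does not contain $-1$, and the unit group is $\cyc_2 \times \PP_k$.
\end{proof}

We turn to the converse. By Propositions \ref{torsion} and \ref{finitecomp}, a Coxeter group realizable in positive characteristic is a direct product of groups from the list (\ref{indecomposables}). The first task is to bound the dihedral factors. When $E$ is trivial, the next statement is contained in \cite[\S 3]{CL17}.

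\begin{prop}\label{dihedral}
Suppose $\dih_{2n} \times E$ is realizable in characteristic $c$, where $n \geq 3$ and $n \not\equiv 2 \pmod 4$. If $c = 3$, then $n = 3$. If $c = 2$, $4$, or $8$, then $n = 3$ or $4$.
\end{prop}
\begin{proof}
Let $R$ be a ring of characteristic $c$, generated by its units, with $R^\times = \dih_{2n} \times E$. Let $J$ be its Jacobson radical, $r$ a rotation of order $n$, and $s$ a reflection of $\dih_{2n}$. Every unit either centralizes or inverts $r$. If $x \in J$ commutes with $r$, then $s + x$ is a unit that does not commute with $r$, so $(s + x)r = r^{-1}(s + x)$. Hence
\begin{equation}\label{kill}
x(r^2 - 1) = 0 \quad \text{for all $x \in J$ commuting with $r$.}
\end{equation}

Let $c = 3$. By Proposition \ref{radical} (\ref{rad-3}), the Sylow $2$-subgroups of $R^\times$ are abelian, so $n$ is odd and $r \in 1 + J$. Taking $x = r - 1$ in (\ref{kill}) gives $(r-1)^2(r+1) = 0$. Since $r + 1 = 2 + x$ is a unit, $(r-1)^2 = 0$. Thus $r^3 - 1 = (r-1)^3 = 0$.

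Now let $c = 2$, $4$, or $8$, so that $2 \in J$. By Proposition \ref{radical} (\ref{rad-2}), $r^6$ lies in the $2$-group $1 + J$, so $n = 2^j$ or $n = 3 \cdot 2^j$. If $n = 2^j$, then $R^\times = 1 + J$. We may then take $x = r^2 + 1$ in (\ref{kill}), and we get $r^4 = 1$.

Suppose $n = 3 \cdot 2^j$, and put $g = r^{n/3}$. The normal subgroups $\langle g \rangle$ and $1 + J$ have coprime orders, so $g$ commutes with $J$. For $x \in J$ we also have $sx \in J$, whence
\[ sgx = sxg = gsx = sg^{-1}x. \]
It follows that $gx = x = xg$. So the idempotent $f = (1 + g + g^2)/3$ of $R$ acts as the identity on both sides of $J$. It also commutes with $s$ and satisfies $fg = gf = f$. The element
\[ u = f + (1 - f)s \]
therefore satisfies $u^2 = 1$, $ug = g^{-1}u$, and $ux = x = xu$ for all $x \in J$. Being a unit that inverts $g$, it inverts $r$. But it commutes with $r^3$, because the normal $2$-subgroup $\langle r^3 \rangle$ lies in $1 + J$. Hence $r^6 = 1$ and $n = 3$.
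\end{proof}

\begin{prop}\label{char248}
Let $W$ be a Coxeter group realizable in characteristic $c = 2$, $4$, or $8$. Then $W$ is a direct product of members of $\mathcal{F}$. If $c = 4$, at least one factor is of the form $\PP_k$. If $c = 8$, at least two factors are of this form, and one of them is $\cyc_2$.
\end{prop}
\begin{proof}
Write $W$ as a product of groups from (\ref{indecomposables}). By Propositions \ref{reduce} and \ref{dihedral}, each dihedral factor is $\dih_6$ or $\dih_8$. The groups $\dih_6$ and $\sym_4$ have trivial center, and each $\PP_k$ has a center of order $2$. As $\Z_c^\times$ embeds in $Z(W)$, the number of factors $\PP_k$ is as stated.

Suppose $c = 8$ and no factor is $\cyc_2$. Proposition \ref{reduce} lets us discard the factors with trivial center. So we may assume that $W = R^\times$ is a product of copies of $\dih_8$ and $\weyl{D}$, where $R$ has characteristic $8$ and is generated by its units. By Proposition \ref{radical} (\ref{rad-2}), $1 + J$ is the corresponding product of copies of $\dih_8$ and $Q$. The square of each of its elements is therefore central in $W$. The units $i$ and $s$ of Proposition \ref{anticommute} lie in $1 + J$, and so does $u = 1 + i + s$, because $2 \in J$. Hence $u^2$ is central and $4 = 0$ in $R$, a contradiction.
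\end{proof}

\begin{prop}\label{char3}
A Coxeter group realizable in characteristic $3$ is isomorphic to $\cyc_2^{a+1} \times \dih_6^b$ for some $a, b \geq 0$.
\end{prop}
\begin{proof}
Write the group as a product of groups from (\ref{indecomposables}). Its Sylow $2$-subgroups are abelian by Proposition \ref{radical} (\ref{rad-3}), which rules out $\sym_4$ and $\weyl{D}$. Each dihedral factor is $\dih_6$ by Propositions \ref{reduce} and \ref{dihedral}. The center contains $-1 \neq 1$, so some factor is $\cyc_2$.
\end{proof}

\begin{prop}\label{char6}
A Coxeter group realizable in characteristic $c = 6$, $12$, or $24$ has the form listed in Theorem \ref{main}.
\end{prop}
\begin{proof}
A ring of characteristic $c$ is a product $R_1 \times R_2$ of rings of characteristics $3$ and $c/3$. If its unit group is a Coxeter group, then by the Krull--Schmidt theorem $R_1^\times$ and $R_2^\times$ are products of groups from (\ref{indecomposables}), and so are Coxeter groups. By Proposition \ref{char3}, $R_1^\times$ is the product of $\cyc_2$ with members of $\mathcal{F}$. Now apply Proposition \ref{char248} to $R_2$.
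\end{proof}

\section{Rings of characteristic zero}\label{sec:char0}

The infinite examples come from hyperbolic geometry. The group $\PGL_2(\Z)$ acts faithfully and discretely on the upper half-plane $\mathfrak{H}$, a matrix $\sm{a}{b}{c}{d}$ of determinant $-1$ acting by $\tau \mapsto (a\bar\tau + b)/(c\bar\tau + d)$. It has a fundamental domain of area $\pi/6$. A nonscalar involution of $\GL_2(\Z)$ has trace $0$ and determinant $-1$, and it acts as the reflection in a geodesic.

We use the classical correspondence between reflection groups and polygons (see \cite[Chapter 5]{VS}). Let $\Pi$ be a convex polygon of finite area, each of whose vertices is ideal or has angle $\pi/m$ for an integer $m \geq 2$. The reflections in the sides of $\Pi$ generate a discrete group with fundamental domain $\Pi$. They are Coxeter generators, with one relation $(st)^m = 1$ for each vertex of angle $\pi/m$. Conversely, every discrete group of finite coarea generated by reflections arises in this way. In particular, an ideal $n$-gon has area $(n-2)\pi$ and reflection group $\cyc_2^{*n}$.

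For $N \geq 3$, let $L(N)$ be the left ideal of $\M_2(\Z)$ consisting of the matrices whose first column is divisible by $N$. The map $x \mapsto 1 + x$ identifies $L(N)^\circ$ with the group $K(N)$ of matrices in $\GL_2(\Z)$ whose first column is congruent to $(1, 0)$ modulo $N$. Since $-1 \notin K(N)$, we may also regard $K(N)$ as a subgroup of $\PGL_2(\Z)$.

\begin{prop}\label{KN}
The group $K(3)$ is the reflection group of the triangle with vertices $\infty$, $0$, and $\tau_0 = (3 + \sqrt{-3})/6$, and $K(3) \cong \dih_6 * \cyc_2$. Moreover,
\[ K(4) \cong \cyc_2^{*3}, \qquad K(5) \cong \cyc_2^{*4}, \qquad K(7) \cong \cyc_2^{*6}, \qquad K(10) \cong \cyc_2^{*8}. \]
\end{prop}
\begin{proof}
The group $\PGL_2(\Z)$ acts transitively on the vectors of order $N$ in $\Z_N^2$, taken up to sign, and $K(N)$ is a stabilizer. For $N = 3, 4, 5, 7, 10$ its index is therefore $4, 6, 12, 24, 36$, and its coarea is $2\pi/3$, $\pi$, $2\pi$, $4\pi$, $6\pi$, respectively. It suffices to find a polygon of the required shape and of this area whose side reflections lie in $K(N)$.

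The reflection in the geodesic joining the reduced fractions $a/c$ and $b/d$ is
\[ \frac{\pm 1}{ad - bc}\begin{pmatrix} ad + bc & -2ab \\ 2cd & -(ad+bc) \end{pmatrix}, \]
and this matrix is integral when $|ad - bc|$ is $1$ or $2$. The reflections $\sm{1}{0}{0}{-1}$ and $\sm{1}{-1}{0}{-1}$ in the lines $\mathrm{Re}\,\tau = 0$ and $\mathrm{Re}\,\tau = 1/2$ belong to every $K(N)$.

The triangle in the statement is bounded by these two lines and the geodesic from $0$ to $2/3$. The reflection in the latter has first column $\pm(1, 3)$, so it lies in $K(3)$. The angles are $0$, $0$, and $\pi/3$, and the area is $2\pi/3$, as required.

For the other values of $N$, take the ideal polygon with a vertex at $\infty$ and the further vertices below. Consecutive fractions satisfy $|ad - bc| \leq 2$. The last column of the table lists, up to sign, the first columns of the reflections in the nonvertical sides.
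\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{| l | l | l |}
\hline
$N = 4$ & $0, \frac12$ & $(1,4)$ \\ \hline
$N = 5$ & $0, \frac25, \frac12$ & $(1,5), (9,20)$ \\ \hline
$N = 7$ & $0, \frac27, \frac13, \frac37, \frac12$ & $(1,7), (13,42), (8,21), (13,28)$ \\ \hline
$N = 10$ & $0, \frac15, \frac14, \frac3{10}, \frac13, \frac25, \frac12$ & $(1,10), (9,40), (11,40), (19,60), (11,30), (9,20)$ \\ \hline
\end{tabular}
\end{center}
Each listed vector is congruent to $\pm(1, 0)$ modulo $N$. The polygons have $3$, $4$, $6$, and $8$ sides, so their areas are $\pi$, $2\pi$, $4\pi$, and $6\pi$.
\end{proof}

\begin{prop}\label{examples-0}
If $G$ is a direct product of members of $\mathcal{L}$, then there is a ring $L_G$, not necessarily with identity, such that $L_G^\circ \cong G$. The ring $\Z \oplus L_G$ has characteristic $0$ and unit group $\cyc_2 \times G$.
\end{prop}
\begin{proof}
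By (\ref{adjoin}) we need only prove the first assertion, and we may assume $G \in \mathcal{L}$. For $G \in \mathcal{F}$, take $L_G = R_G$. Next, give the additive group $\Z_n \times \Z$ the product $(x, a)(y, b) = (xb, ab)$. Its adjoint group is isomorphic to the group of matrices $\sm{1}{x}{0}{\pm 1}$ with $x \in \Z_n$. This is $\dih_{2n}$ for $n \geq 3$ and $\cyc_2^{*2}$ for $n = 0$. The five remaining groups are supplied by Proposition \ref{KN}.
\end{proof}

\begin{remark}
For $G = \dih_{2n}$, this is a variant of the ring in \cite[Proposition 4.1]{CL17}. The level $3$ example also has a precedent: Hughes and Pearson \cite{HP} described the unit group of $\Z[\sym_3]$ as a congruence subgroup of level $3$ in $\GL_2(\Z)$.
\end{remark}

We must now show that there are no other infinite components. The first step is to prove that the rings in question are orders, up to torsion.

\begin{prop}\label{order}
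Let $R$ be a ring of characteristic $0$, generated by its units, such that $R^\times$ is a Coxeter group. Let $T$ be its torsion ideal and put $\Lambda = R/T$.
\begin{enumerate}
\item The additive group of $\Lambda$ is finitely generated.\label{order-fg}
\item For some $m \geq 1$, every unit of $\Lambda$ in $1 + m\Lambda$ lifts to a unit of $R$.\label{order-lift}
\end{enumerate}
\end{prop}
\begin{proof}
Fix a Coxeter generator $s$, and write $p = 1 + s$ and $q = 1 - s$ in $\Lambda$. Then $p + q = 2$, $p^2 = 2p$, and $q^2 = 2q$. By Proposition \ref{bicyclic}, the additive group $M = p\Lambda q + q\Lambda p$ is finitely generated. So is the additive span $M^2$ of the products of two elements of $M$. For $x, y, z \in \Lambda$ and $w = y(pxq)z$, we have
\[ 8w = 2(p + q)w(p + q) = 2pwq + 2qwp + (pypxq)(qzp) + (qyp)(pxqzq), \]
which lies in $M + M^2$. The same holds with $p$ and $q$ exchanged. Let $I_s$ be the ideal generated by all $sx - xs$ with $x \in \Lambda$. By (\ref{commutator}), $16 I_s \subseteq M + M^2$. Since $\Lambda$ is torsion-free, $I_s$ is finitely generated as an additive group. The quotient of $\Lambda$ by $\sum_{s \in S} I_s$ is generated by finitely many commuting elements of square $1$, so it too is finitely generated as an additive group. This proves (\ref{order-fg}).

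It follows that $\Lambda$ is a finitely presented ring, a presentation being given by the multiplication table of a basis. As $R$ is a finitely generated ring, $T$ is finitely generated as a two-sided ideal. Hence $mT = 0$ for some $m \geq 1$. Then $mR \cap T = 0$, so $mR \longrightarrow m\Lambda$ is an isomorphism of rings without identity. If $1 + x$ is a unit of $\Lambda$ with $x \in m\Lambda$, then its inverse is $1 + y$ with $y \in m\Lambda$. The equations $x \circ y = y \circ x = 0$ lift to $mR$, which proves (\ref{order-lift}).
\end{proof}

As usual, a congruence subgroup of $\PGL_2(\Z)$ is a subgroup containing the image of some $\Gamma(N) = \ker(\SL_2(\Z) \to \SL_2(\Z_N))$.

\begin{prop}\label{embedding}
Let $W$ be an infinite irreducible Coxeter group of rank at least $3$. Let $R$ be a ring of characteristic $0$, generated by its units, with $R^\times = W \times E$. Then there is a ring homomorphism $\rho : R \longrightarrow \M_2(\Z)$ that induces an isomorphism from $W$ onto a congruence subgroup $\overline{W}$ of $\PGL_2(\Z)$ generated by reflections of $\mathfrak{H}$. The image of $R^\times$ in $\PGL_2(\Z)$ is also $\overline{W}$.
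\end{prop}
\begin{proof}
Keep the notation of Proposition \ref{order} and let $A = \Q \otimes \Lambda$, a finite-dimensional $\Q$-algebra. By Propositions \ref{torsion} and \ref{cox} (\ref{cox-normal}), $W$ embeds in $A^\times$. The algebra $A$ is generated by the Coxeter generators $S$ of $W$ together with central elements. For $s \in S$, put $e_s = (1+s)/2$ and $f_s = (1-s)/2$. Proposition \ref{bicyclic} gives
\begin{equation}\label{dimension}
\dim_\Q e_s A f_s \leq 1, \qquad \dim_\Q f_s A e_s \leq 1.
\end{equation}

We first show that $A/\rad A$ is not commutative. If it were, the derived subgroup of $W$ would lie in the torsion-free nilpotent group $1 + \rad A$. Then $W$ would be solvable. Also, since $(st)^2$ is a commutator, $st$ would have order $2$ or $\infty$ for all distinct $s, t \in S$. The Coxeter diagram is connected and has at least three vertices, so some vertex $t$ is joined to two others, $s$ and $s'$. But then $W$ contains the free product $\langle t \rangle * \langle s, s' \rangle$, which is not solvable.

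Hence there is a surjection $\rho$ from $A$ onto a noncommutative simple algebra $\M_n(D)$, with $D$ a division algebra. The set $S_1$ of those $s \in S$ for which $\rho(s)$ is not central is nonempty. For $s \in S_1$, the idempotent $\rho(e_s)$ has rank $l$ with $0 < l < n$, and (\ref{dimension}) gives $l(n - l)\dim_\Q D \leq 1$. Thus $\M_n(D) = \M_2(\Q)$.

Next we show that $I = \ker \rho$ is central in $A$. Let $s \in S_1$. Both spaces in (\ref{dimension}) have nonzero image under $\rho$, so they meet $I$ trivially. Hence $e_s I f_s = f_s I e_s = 0$, and $s$ commutes with $I$. If $t \in S \setminus S_1$, then $\rho(t) = \pm 1$, so $t \mp 1 \in I$ and $t$ commutes with $S_1$. Since $W$ is irreducible, $S_1 = S$, and $I$ is central. In particular, if $w \in W$ and $\rho(w)$ is scalar, then $w$ is central in $W$ and so $w = 1$.

By Proposition \ref{order} (\ref{order-fg}), $\rho(\Lambda)$ preserves a lattice in $\Q^2$. After a change of basis, $\rho(\Lambda) \subseteq \M_2(\Z)$, and we also write $\rho$ for the resulting map on $R$. We have shown that $W$ embeds in $\PGL_2(\Z)$ and that each $s \in S$ acts on $\mathfrak{H}$ as a reflection. Since $\rho(E) \subseteq \{\pm 1\}$, the groups $W$ and $R^\times$ have the same image $\overline{W}$.

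It remains to prove that $\overline{W}$ is a congruence subgroup. Let $C$ be the ideal of $A$ generated by all $xy - yx$. If $z \in I$, then $z$ and $zx$ are central, so $zxy = yzx = zyx$. Hence $IC = CI = 0$. Also $\rho(C) = \M_2(\Q)$, so $I + C = A$, and therefore $I \cap C = 0$. Thus $\rho$ maps $C$ isomorphically onto $\M_2(\Q)$. The group $m\Lambda \cap C$ spans $C$ over $\Q$, so its image contains $N\M_2(\Z)$ for some $N \geq 1$. Given $\gamma \in \Gamma(N)$, write
\[ \gamma = 1 + \rho(x), \qquad \gamma^{-1} = 1 + \rho(y), \qquad x, y \in m\Lambda \cap C. \]
The elements $x \circ y$ and $y \circ x$ lie in $I \cap C = 0$, so $1 + x$ is a unit of $\Lambda$. By Proposition \ref{order} (\ref{order-lift}), $\gamma \in \rho(R^\times)$.
\end{proof}

We now invoke Sebbar's theorem \cite{sebbar2} (see also \cite{sebbar1}): \emph{every torsion-free congruence subgroup of $\PSL_2(\Z)$ of genus zero is conjugate in $\PSL_2(\R)$ to the image of one of the following fifteen groups.} We have sorted them by their number of cusps.
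\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{| l | l |}
\hline
$3$ cusps & $\Gamma_0(4)$ \\ \hline
$4$ cusps & $\Gamma_0(6)$, $\Gamma_0(8)$, $\Gamma_0(9)$, $\Gamma_1(5)$ \\ \hline
$6$ cusps & $\Gamma_0(12)$, $\Gamma_0(16)$, $\Gamma_1(7)$, $\Gamma_1(8)$ \\ \hline
$8$ cusps & $\Gamma_0(18)$, $\Gamma_1(9)$, $\Gamma_1(10)$ \\ \hline
$10$ cusps & $\Gamma_1(12)$, $\Gamma_1(8) \cap \Gamma(2)$ \\ \hline
$12$ cusps & $\Gamma(5)$ \\ \hline
\end{tabular}
\end{center}

\begin{prop}\label{ideal}
If the reflection group of an ideal $n$-gon is a congruence subgroup of $\PGL_2(\Z)$, then $n = 3$, $4$, $6$, or $8$.
\end{prop}
\begin{proof}
The orientation-preserving subgroup $\Gamma$ is a torsion-free congruence subgroup of $\PSL_2(\Z)$. The surface $\Gamma \backslash \mathfrak{H}$ is the double of the polygon, so it has genus zero and $n$ cusps. Exchanging the two copies of the polygon defines an antiholomorphic involution $\sigma$ of the compactified surface that fixes every cusp. These properties of the surface are preserved when $\Gamma$ is conjugated in $\PSL_2(\R)$. By Sebbar's theorem, it is enough to show that no such $\sigma$ exists for $\Gamma_1(12)$, $\Gamma_1(8) \cap \Gamma(2)$, or $\Gamma(5)$.

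These groups consist of the matrices in $\SL_2(\Z)$ congruent to $\sm{1}{jh}{0}{1}$ modulo $N$ for some integer $j$, where $(N, h)$ is $(12, 1)$, $(8, 2)$, and $(5, 5)$, respectively. If the reduced fractions $a/c$ and $a'/c'$ define the same cusp, then
\begin{equation}\label{cusps}
(a', c') \equiv \pm(a + jhc,\ c) \pmod N \quad \text{for some $j$.}
\end{equation}
The map $\tau \mapsto -\bar\tau$ normalizes each group and induces an antiholomorphic involution $\kappa$ of the compactified surface. It fixes the cusps $\infty$, $0$, and $h/2$, which are distinct by (\ref{cusps}). So $\sigma\kappa$ is an automorphism of the Riemann sphere with three fixed points, and $\sigma = \kappa$. However, (\ref{cusps}) also shows that $1/4$ and $-1/4$ are different cusps in the first case, and that $1/2$ and $-1/2$ are different cusps in the other two. Thus $\kappa$ does not fix every cusp, a contradiction.
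\end{proof}

\begin{prop}\label{infinitecomp}
An infinite irreducible component of a realizable Coxeter group is isomorphic to $\dih_6 * \cyc_2$ or to $\cyc_2^{*n}$ with $n = 2$, $3$, $4$, $6$, or $8$.
\end{prop}
\begin{proof}
Let $W$ be such a component. If it has rank $2$, then $W = \cyc_2^{*2}$, so assume its rank is at least $3$. By Propositions \ref{reduce} and \ref{torsion}, there is a ring $R$ satisfying the hypotheses of Proposition \ref{embedding}. Take $\rho$ and $\overline{W}$ as in that proposition. Then $\overline{W}$ is the reflection group of a polygon $\Pi$ of finite area. Nontrivial rotations in $\PSL_2(\Z)$ have order $2$ or $3$, so each vertex of $\Pi$ is ideal or has angle $\pi/2$ or $\pi/3$.

The group $\overline{W}$ contains no four-group. Otherwise the corresponding subgroup of $\rho(W)$, together with $-1$, would generate a copy of $\cyc_2^3$ in $\GL_2(\Q)$. This is impossible, since commuting involutions are simultaneously diagonalizable. Hence $\Pi$ has no right angle, and $\overline{W} \neq \PGL_2(\Z)$. If every vertex of $\Pi$ is ideal, Proposition \ref{ideal} finishes the proof.

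Suppose that $\Pi$ has a vertex of angle $\pi/3$. All elliptic points of order $3$ are equivalent under $\PSL_2(\Z)$, so after conjugating $\rho$ we may assume that this vertex is $\tau_0$. Then $\overline{W}$ contains the stabilizer of $\tau_0$ in $\PGL_2(\Z)$, which has order $6$. Since $-1 \in R^\times$, there are units $r$ and $s$ of $R$ with $s^2 = 1$ and
\[ \rho(r) = \begin{pmatrix} 1 & -1 \\ 3 & -2 \end{pmatrix}, \qquad \rho(s) = \begin{pmatrix} 1 & -1 \\ 0 & -1 \end{pmatrix}. \]
The element $1 + (1+s)r(1-s)$ is a unit of $R$, and its image is $\sm{1}{-1}{0}{1}$. So $\overline{W}$ contains $\tau \mapsto \tau - 1$ as well as $\tau \mapsto 1 - \bar\tau$, and hence it contains $\tau \mapsto -\bar\tau$. It therefore contains the reflections in all three sides of the triangle in Proposition \ref{KN}; that is, $K(3) \leq \overline{W}$. Now $K(3)$ is a maximal subgroup of $\PGL_2(\Z)$, being a point stabilizer for the doubly transitive action on the projective line over $\F_3$. We conclude that $W \cong \overline{W} = K(3) \cong \dih_6 * \cyc_2$.
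\end{proof}

The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{char0}
A Coxeter group realizable in characteristic $0$ is isomorphic to $\cyc_2 \times G$, where $G$ is a direct product of members of $\mathcal{L}$.
\end{prop}
\begin{proof}
By Propositions \ref{finitecomp} and \ref{infinitecomp}, the group is a direct product of infinite members of $\mathcal{L}$ and groups from the list (\ref{indecomposables}). We must show that some factor is $\cyc_2$. Suppose not. The infinite factors, $\sym_4$, and $\dih_{2n}$ for odd $n$ all have trivial center, so Proposition \ref{reduce} lets us discard them. We are left with a ring $R$ of characteristic $0$ to which Proposition \ref{anticommute} applies. Taking $m = |R^\times|$ there, we have $u^m = 1$ and hence $2m = 0$ in $R$. This is a contradiction.
\end{proof}

\end{document}
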